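\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm0}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb C}
\newcommand{\rb}{\mathbb R}
\newcommand{\zb}{\mathbb Z}
\newcommand{\qb}{\mathbb Q}
\newcommand{\pb}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\oc}{\mathcal O}
\newcommand{\pc}{\mathcal P}
\newcommand{\uc}{\mathcal U}
\newcommand{\nc}{\mathcal N}
\newcommand{\fs}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\opa}{\ol\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Failure of the Kodaira embedding theorem for compact pseudoconcave CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
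We construct compact CR manifolds of any Levi signature $(p,q)$, $p,q\geq2$, which carry a positive line bundle and have no nonconstant CR meromorphic function. This disproves a conjecture formulated by Hsiao. For $p,q\geq 3$ we show that this behaviour is generic among the small horizontal perturbations of a projective CR manifold.
\end{abstract}

{\let\thefootnote\relax\footnotetext{{\it A.M.S. Classification}: 32V30, 32V05, 32G07, 32F10.\newline
{\it Key words}: CR embeddings, positive line bundles, homotopy formula.}}

A compact strictly pseudoconvex CR manifold of dimension at least $5$ embeds in some $\cb^N$ by a theorem of Boutet de Monvel \cite{BdM}. When the Levi form has eigenvalues of both signs, global CR functions are constant, and one asks instead whether a positive line bundle gives an embedding in a projective space, as in Kodaira's theorem.

Let $M$ be a compact CR manifold of hypersurface type and dimension $2n-1$, whose Levi form has at least two eigenvalues of each sign, and let $L$ be a positive CR line bundle on $M$. Conjecture 1.1 of Hsiao \cite{Hs1}, which he traces back to Marinescu \cite{Ma1}, asserts that $\dim H^0(M,L^k)$ grows like $k^n$. Hsiao and Marinescu \cite{HM} proved this under an integral inequality between the curvature and the Levi form. Hsiao proved it for rigid bundles over generalized Sasakian manifolds \cite{Hs1}. Projective embeddings are known for rigid positive bundles in the presence of a transversal action of $S^1$ \cite{Hs2,HLM} or, in higher codimension, of $\rb^m$ \cite{HY}. Under positivity alone, one has embeddings which are CR up to an arbitrarily small error \cite{Hs2}.

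We show that both the conjecture and the embedding question have a negative answer, in every nondegenerate signature that the conjecture allows.

\begin{thm0}\label{main}
Let $p,q\geq2$. There is a compact simply connected CR submanifold $M_0$ of a projective space, of hypersurface type and Levi signature $(p,q)$, which has arbitrarily $\cc^\infty$-small horizontal perturbations $M$ with the following properties.

(i) $M$ is CR diffeomorphic to a real analytic hypersurface of a complex manifold which carries a holomorphic line bundle $L$ of positive curvature.

(ii) $H^0(M,L^k)=0$ for all $k\neq0$.

(iii) Every CR meromorphic function on $M$ is constant, and so is every CR map from $M$ to a projective space.
\end{thm0}

When $p,q\geq3$ we can determine the meromorphic functions of all nearby structures. Let $\pc_k$ be the space of homogeneous polynomials of degree $k$ on $V=\cb^{p+q+3}$. An endomorphism $D$ of $V$ acts on functions as the linear vector field $\zeta\mapsto D\zeta$.

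\begin{thm0}\label{complete}
Let $p,q\geq3$. There are a neighborhood $\nc$ of $0$ in the space of smooth integrable horizontal perturbations of $M_0$ and a continuous map $\Phi\mapsto D(\Phi)$ from $\nc$ to $\End V$ such that:

(i) each perturbed manifold $M_\Phi$ carries a positive CR line bundle $L$ with
$H^0(M_\Phi,L^k)\simeq\ker\big(D(\Phi)|_{\pc_k}\big)$ for all $k\geq0$;

(ii) the field of CR meromorphic functions on $M_\Phi$ is isomorphic to the field of rational functions on $\pb(V)$ annihilated by $D(\Phi)$;

(iii) this field is reduced to $\cb$ for $\Phi$ in a dense $G_\delta$ subset of $\nc$.
\end{thm0}

Our approach comes from Laurent-Thi\'ebaut \cite{LT}. A horizontal perturbation keeps the contact structure and the Levi signature, and it changes $\opa_b$ only by horizontal derivatives. A homotopy operator recovers exactly one such derivative. The perturbed equation therefore becomes a fixed point problem, whose error term satisfies a contracting homogeneous equation and so vanishes. In \cite[\S3]{LT} the relevant group $H^{0,1}$ is assumed to be zero. Here it is not, and we absorb it into a matrix, as in the completeness theorem of Kodaira and Spencer. This matrix is $D(\Phi)$. Theorem \ref{main} needs only the structures attached explicitly to matrices; the fixed point argument shows that these account for all small perturbations. We do not prove Theorem \ref{complete} when $\min(p,q)=2$.

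Note that, by Theorem \ref{main}, the case $X=\cb P^n$ of \cite[Theorem 1]{LT} cannot hold without a further hypothesis. Its proof treats the homogeneous coordinates as functions. We use only the method of that paper.

Our structures live on transversals to a flow on $\pb(V)$. Transversals to linear flows were used by L\'opez de Medrano and Verjovsky \cite{LV} to construct compact complex manifolds. The closest earlier work is that of Falla Luza, Loray and Pereira \cite{FLP}. They use transversals to foliations to construct germs of complex manifolds without meromorphic functions along submanifolds with ample normal bundle, and this mechanism is the one behind Theorem \ref{main} (iii). What we add is the application to compact CR hypersurfaces with a positive line bundle, and the description of all nearby CR structures.

The embedding question was also raised for complex manifolds with strongly pseudoconcave boundary, see \cite{Ma2}. It has a negative answer in dimension $2$ \cite{AS}. In dimension at least $3$, Marinescu \cite{Ma2} proved that a positive line bundle makes such a manifold Moishezon if the volume dominates a boundary term. A separate, elementary construction shows that positivity alone is never enough.

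\begin{thm0}\label{concave}
For each $d\geq2$ there is a compact connected complex manifold $\ol Y$ of dimension $d$, with smooth strongly pseudoconcave boundary, which carries a line bundle positive on $\ol Y$ and whose interior has no nonconstant meromorphic function.
\end{thm0}

Section \ref{s1} fixes the notation and states the known results that we use. In Section \ref{s2} we construct the perturbations and prove Theorem \ref{main}. Section \ref{s3} contains the fixed point argument and the proof of Theorem \ref{complete}. Theorem \ref{concave} is proved in Section \ref{s4}.

\section{CR structures and line bundles}\label{s1}

Let $(M,H_{0,1}M)$ be a smooth compact CR manifold of hypersurface type whose Levi form is nondegenerate, of signature $(p,q)$. The real part of $H_{1,0}M\oplus H_{0,1}M$ is a contact distribution, and its sections are called \emph{horizontal} vector fields.

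\begin{defin}
A \emph{horizontal perturbation} of $M$ is a CR structure of the form
$$\{\ol Z-\Phi(\ol Z)~|~\ol Z\in H_{0,1}M\},\qquad \Phi\in\cc^\infty_{0,1}(M,H_{1,0}M).$$
It is always assumed to be integrable, and the resulting CR manifold is denoted by $M_\Phi$. We give the set of such $\Phi$ the $\cc^\infty$ topology.
\end{defin}

For small $\Phi$, the manifold $M_\Phi$ has the same contact distribution and Levi signature as $M$. Conversely, let a sequence of CR structures converge to $M_\Phi$ in $\cc^\infty$. By Gray's theorem \cite{Gr}, diffeomorphisms tending to the identity transform them into horizontal perturbations tending to $\Phi$.

A CR line bundle is \emph{positive} in the sense of \cite{Hs2} if it has a metric whose curvature on $H_{1,0}M$ becomes positive definite at each point after adding a real multiple of the Levi form. The restriction to a real hypersurface of a holomorphic line bundle of positive curvature has this property. A \emph{CR meromorphic function} is locally a quotient of two smooth CR functions whose denominator vanishes on no open set.

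We need three classical extension theorems: that of Lewy (see \cite{Bo}), that of Levi (see \cite{Si}), and a theorem of Barth \cite{Ba} (see also \cite{HiMa}).

\begin{prop}\label{ext}
Let $N$ be a smooth real hypersurface of a complex manifold, whose Levi form at $x$ has eigenvalues of both signs.

(a) Each germ at $x$ of a CR function on $N$ is the restriction of a unique holomorphic germ.

(b) A holomorphic or meromorphic function defined near $x$ on one side of $N$ extends, holomorphically or meromorphically, to a neighborhood of $x$.

Moreover:

(c) A meromorphic function on a connected open subset of $\pb^m$ which contains a projective line is rational.
\end{prop}

Let $\fs^s$ be the Folland--Stein space of sections whose horizontal derivatives of order at most $s$ are in $L^2$. Multiplication by a $\cc^s$ function is bounded on $\fs^s$, and for each $k$ we have $\fs^s\subset\cc^k$ when $s$ is large.

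\begin{prop}\label{homotopy}
Let $F$ be a vector bundle on $M$ with a tangential Cauchy--Riemann operator $\opa_b$ of square zero, and let $j\geq1$, $j\neq p,q$. Then $H^{0,j}(M,F)$ is finite dimensional and Hausdorff. On $F$-valued $(0,j)$-forms of class $\fs^s$, $s\geq2$, we have
\begin{equation}\label{hom}
f=\opa_bAf+A'\opa_bf+\Pi f .
\end{equation}
Here $A$ and $A'$ are bounded from $\fs^s$ to $\fs^{s+1}$ for all $s\geq1$, and $\Pi$ is the orthogonal projection onto the space of harmonic forms, which are smooth and represent $H^{0,j}(M,F)$.
\end{prop}

\begin{proof}
Condition $Y(j)$ holds. For a Levi metric, the Kohn Laplacian on $(0,j)$-forms is therefore hypoelliptic and satisfies
$$\|f\|_{\fs^{s+2}}\leq C_s\big(\|\Box_bf\|_{\fs^s}+\|f\|_{L^2}\big),\qquad s\geq0,$$
see \cite[\S16]{FS} and \cite{RS}. This is stated there for scalar forms. The bundle $F$ adds only terms of horizontal order at most one, which are absorbed by interpolation. Hence $\ker\Box_b$ is finite dimensional and the Green operator $G$ maps $\fs^s$ to $\fs^{s+2}$. As $G$ commutes with $\opa_b^*\opa_b$, we may take $A=\opa_b^*G$ and $A'=G\opa_b^*$.
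\end{proof}

We shall also use that, when $p,q\geq1$, condition $Y(0)$ holds, so that every $\cc^1$ CR function on an open subset of $M$ is smooth.

\section{Perturbations attached to linear flows}\label{s2}

Changing the sign of the Levi form if necessary, we assume $p\geq q\geq2$. Put $r=p-q+1$ and $n=p+q+1$, and write
$$V=\cb^{q+1}\times\cb^{q+1}\times\cb^r\ni\zeta=(u,v,w),\qquad \pb=\pb(V)\simeq\pb^{n+1}.$$
We set $\langle v,u\rangle=\sum_{j=0}^q v_j\ol u_j$ and
$$D_0(u,v,w)=(0,u,0),\qquad \tau=\frac{|v|^2+|w|^2}{|u|^2}.$$
Consider the real submanifolds of $\pb$
$$\Sigma=\{u\neq0,\ \langle v,u\rangle=0\},\qquad X=\Sigma\cap\{\tfrac12<\tau<2\},\qquad M=\Sigma\cap\{\tau=1\}.$$

The flow of $D_0$ is $v\mapsto v+tu$. Each of its orbits in $\{u\neq0\}$ meets $\Sigma$ once and transversally. Thus $\Sigma$ is identified with the orbit space, which is the total space of the vector bundle
$$E=\oc(1)^{p+2}/\oc\cdot(u,0)$$
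of rank $p+1$ over $\pb^q$. The manifold $M$ is the unit sphere bundle of $E$. It is compact, connected and simply connected, of dimension $2n-1$. Since $q\geq2$ and $r\geq1$, it contains the projective line
\begin{equation}\label{line}
u=(a,b,0,\dots,0),\quad v=(0,0,a,0,\dots,0),\quad w=(b,0,\dots,0),\qquad [a:b]\in\pb^1.
\end{equation}

\subsection{The complex manifolds $X_D$}

If $D\in\End V$ is close to $D_0$, its flow on $\pb$ is transversal to $\Sigma$ along the compact set $\ol X$. Near a point of $\ol X$, choose a holomorphic map $y\mapsto\eta(y)\in V\setminus\{0\}$, $y\in\cb^n$, which parametrizes a slice of this flow through the point. Then
$$(y,t,\lambda)\longmapsto\lambda e^{tD}\eta(y)$$
gives holomorphic coordinates on $V\setminus\{0\}$, in which $D=\partial/\partial t$ and $X$ is a real analytic graph $t=\theta(y)$.

We take the functions $y$ as holomorphic coordinates on $X$, and $\lambda$ as a holomorphic frame of $\oc(1)|_X$. This defines a complex manifold $X_D$ and a holomorphic line bundle $L_D$. The local holomorphic sections of $L_D^k$ are the restrictions of the local holomorphic functions on $V$ which are homogeneous of degree $k$ and annihilated by $D$. The same slices can be used for all $D$ near $D_0$, so these charts and frames depend smoothly on $D$. We write $X_0$, $L_0$ when $D=D_0$, and $M_0$ for the hypersurface $M\subset X_0$.

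For some $\delta>0$ independent of $D$, the map $(x,t)\mapsto e^{tD}x$ is a diffeomorphism from $X\times\{|t|<\delta\}$ onto an open set $\Omega_D\subset\pb$. The projection $\pi_D:\Omega_D\to X_D$ is holomorphic, and $\Omega_D$ contains a neighborhood of $M$ independent of $D$.

The tautological section $\zeta$ of $V\otimes\oc(1)$ is given on $X$ by $e^{\theta(y)D}\eta(y)$ in the frame $\lambda$. It therefore satisfies
\begin{equation}\label{taut}
\opa\zeta=\alpha_D\,D\zeta,\qquad \alpha_D=\opa\theta .
\end{equation}
As $D\zeta\neq0$, this defines a global $\opa$-closed $(0,1)$-form $\alpha_D$ on $X_D$.

\begin{lem}\label{geom}
The level sets of $\tau$ in $X_0$ have Levi signature $(p,q)$. The sections of $L_0^2$ embed $X_0$ in a projective space. For $D$ close to $D_0$, the metric $|f|^2/(|u|\,|\zeta|)$ on $L_D$ has positive curvature.
\end{lem}

\begin{proof}
On the chart $u_0=1$ of $E$, the functions $z_j=u_j$, $x_j=v_j-u_jv_0$ $(1\leq j\leq q)$ and $w$ are holomorphic coordinates, and
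$$\tau=\frac{|x|^2+|w|^2}{1+|z|^2}-\frac{|\langle x,z\rangle|^2}{(1+|z|^2)^2}.$$
The diagonal action of $U(q+1)$ on $(u,v)$ preserves the construction, so it suffices to look at $z=0$. There $\partial\tau=\langle dx,x\rangle+\langle dw,w\rangle$, and the complex Hessian of $\tau$ is
$$|dx|^2+|dw|^2-\tau|dz|^2-|\langle x,dz\rangle|^2 .$$
On $\ker\partial\tau$ it has $q+r-1=p$ positive and $q$ negative eigenvalues.

The quadratic forms $u_iu_j$, $u_iv_j-u_jv_i$ $(i<j)$ and $u_iw_l$ are annihilated by $D_0$ and have no common zero on $\Sigma$. They determine $[u]$, and their quotients by $u_0^2$ include $z$, $x$ and $w$. The same holds on the other charts, so they embed $E$ in a projective space. On $\Sigma$ the sum of their squared moduli is $|u|^2|\zeta|^2$. Hence the curvature of our metric on $L_0$ is one half of the induced Fubini--Study form. By continuity it stays positive on $\ol X$ for $D$ near $D_0$.
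\end{proof}

\subsection{Sections and meromorphic functions}

Let $g$ be a smooth real function on $M$. We extend it to $X$ by making it invariant under $(v,w)\mapsto c(v,w)$, $c>0$. We denote by $M_{D,g}$ the hypersurface $\{\tau=1+g\}$ of $X_D$.

\begin{prop}\label{functions}
There are an open neighborhood $\uc$ of $D_0$ and $\varepsilon>0$ with the following property. If $D\in\uc$ and $\|g\|_{\cc^2}<\varepsilon$, then $M_{D,g}$ has Levi signature $(p,q)$, the bundle $L_D$ is positive, and:

(a) the CR meromorphic functions on $M_{D,g}$ are the restrictions of the rational functions on $\pb$ annihilated by $D$;

(b) $H^0(M_{D,g},L_D^k)=\ker(D|_{\pc_k})$ for $k\geq0$, and this space is zero for $k<0$.
\end{prop}

\begin{proof}
Put $\rho=\tau-1-g$ and $W=\{|\rho|<1/4\}$. By Lemma \ref{geom} we can choose $\uc$ and $\varepsilon<1/4$ so that $L_D$ is positive and all the hypersurfaces $\{\rho=c\}$, $|c|\leq1/4$, have signature $(p,q)$ in $X_D$. The open set $W$ is connected and contains $M$.

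Let $f$ be CR meromorphic on $M_{D,g}$. By Proposition \ref{ext} (a), it extends meromorphically to a band $\{c_-<\rho<c_+\}$ with $c_-<0<c_+$. If $c_+<1/4$, Proposition \ref{ext} (b) extends $f$ across every point of the compact hypersurface $\{\rho=c_+\}$. These extensions agree on a thin collar by the identity principle, so $c_+$ can be increased. The same applies to $c_-$. Taking the largest band, we see that $f$ extends to $W$.

The function $f\circ\pi_D$ is meromorphic on the connected open set $\pi_D^{-1}(W)$ and is annihilated by $D$. This set contains the line \eqref{line}, so $f\circ\pi_D$ is rational by Proposition \ref{ext} (c). Conversely, a rational function annihilated by $D$ depends locally on $y$ alone. It is thus meromorphic on $X_D$, and it is determined by its restriction to $M_{D,g}$. This proves (a).

In the same way, a CR section of $L_D^k$ extends to a holomorphic section of $\oc(k)$ over $\pi_D^{-1}(W)$ which is annihilated by $D$. Its quotient by $u_0^k$ is rational, so it is a rational section of $\oc(k)$. Its polar hypersurface misses the line \eqref{line} and is therefore empty. This proves (b), the opposite inclusion being clear.
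\end{proof}

Let $Z_k$ be the set of those $D$ which have an eigenspace of dimension at least $2$ in $\pc_k$. It is closed in $\End V$.

\begin{lem}\label{linear}
An endomorphism $D$ annihilates a nonconstant rational function on $\pb$ if and only if $D\in\bigcup_{k\geq1}Z_k$. If the $n+2$ eigenvalues of $D$ are linearly independent over $\qb$, then $D\notin Z_k$ and $D|_{\pc_k}$ is injective for all $k\geq1$. Such endomorphisms are dense in $\End V$.
\end{lem}

\begin{proof}
Let $P,Q\in\pc_k$ be coprime with $D(P/Q)=0$. Then $Q\,DP=P\,DQ$, so $P$ divides $DP$. Thus $DP=cP$ and $DQ=cQ$ for some $c\in\cb$. The converse is immediate.

If $\lambda_1,\dots,\lambda_{n+2}$ are the eigenvalues of $D$, those of $D|_{\pc_k}$ are the sums $\sum m_j\lambda_j$ with $m_j\geq0$ and $\sum m_j=k$. When the $\lambda_j$ are independent, these sums are distinct and nonzero. For the density, put $D$ in triangular form and perturb its diagonal.
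\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{geom}, $M_0$ is a CR submanifold of a projective space, of signature $(p,q)$. Choose $\lambda_1,\dots,\lambda_{n+2}$ linearly independent over $\qb$ and let
$$D=D_0+c\,\diag(\lambda_1,\dots,\lambda_{n+2}),\qquad c>0 .$$
Since $D_0$ is strictly triangular, the eigenvalues of $D$ are the $c\lambda_j$. As $c\to0$, the CR structure of $M_{D,0}$ converges in $\cc^\infty$ to that of $M_0$. By Gray's theorem it is isomorphic to a horizontal perturbation tending to $0$.

Assertions (i), (ii) and the first part of (iii) now follow from Proposition \ref{functions} and Lemma \ref{linear}. Finally, a CR map from $M_{D,0}$ to $\pb^N$ extends holomorphically to a connected neighborhood, by Proposition \ref{ext} (a). If it were not constant, the quotient of two of its homogeneous coordinates would be a nonconstant CR meromorphic function.
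\end{proof}

\section{Embedding of all small horizontal perturbations}\label{s3}

In this section $p\geq q\geq3$, so Proposition \ref{homotopy} applies to $M_0$ in degrees $1$ and $2$. We write $L$, $\zeta_0$, $\alpha_0$ for the restrictions to $M_0$ of $L_0$, $\zeta$, $\alpha_{D_0}$. Our aim is the following statement, which we obtain by solving a perturbed form of \eqref{taut} in which the matrix is one of the unknowns.

\begin{prop}\label{embed}
There are an open neighborhood $\nc$ of $0$ in the space of horizontal perturbations of $M_0$ and a continuous map $D:\nc\to\uc$, with $D(0)=D_0$, such that each $M_\Phi$, $\Phi\in\nc$, is CR diffeomorphic to $M_{D(\Phi),g}$ for some smooth $g$ with $\|g\|_{\cc^2}<\varepsilon$.
\end{prop}

\subsection{The cohomology of $M_0$}

\begin{lem}\label{cohom}
We have $H^{0,2}(M_0)=0$. The group $H^{0,1}(M_0,L)$ is spanned by the forms $\alpha_0\,\ell(\zeta_0)$, $\ell\in V^*$.
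\end{lem}

\begin{proof}
The bundle $L_0$ is the pullback of $\oc_{\pb^q}(1)$. The manifold $M_0$ is the unit circle bundle of the tautological line bundle over the space $\pb(E)$ of lines in $E$. For the circle action, the part of weight $m$ of the $\opa_b$-complex of $L^k$ is the Dolbeault complex of $\oc_{\pb(E)}(m)\otimes\oc_{\pb^q}(k)$. In degrees $j=1,2$ the cohomology is finite dimensional and Hausdorff, so it is the sum of its weight spaces.

The fibres of $\pb(E)\to\pb^q$ have dimension $p>2$. The direct images of $\oc_{\pb(E)}(m)$ thus vanish in degrees $1$ and $2$. In degree $0$ they equal $S^mE^*$ for $m\geq0$ and vanish for $m<0$. Hence
$$H^{0,j}(M_0,L^k)=\bigoplus_{m\geq0}H^j\big(\pb^q,S^mE^*(k)\big),\qquad j=1,2 .$$
Here a form with values in $S^mE^*(k)$ is regarded as a form on $E$, polynomial along the fibres, and is restricted to $M_0$. The term $m=0$ vanishes.

Let $U$ be the space of linear forms in $(v,w)$. For $m\geq1$ we have the exact sequence
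$$0\to S^mE^*(k)\to S^mU\otimes\oc(k-m)\xrightarrow{\ D_0\ }S^{m-1}U\otimes\oc(k-m+1)\to0 .$$
Since $q\geq3$, line bundles on $\pb^q$ have no cohomology in degrees $1$ and $2$. It follows that $H^2(S^mE^*(k))=0$, and that $H^1(S^mE^*(k))$ is the cokernel of $D_0$ on global sections. Take $k=1$. For $m=1$ the map $D_0:U\to H^0(\oc(1))$ is onto. For $m=2$ the cokernel is $U$. For $m\geq3$ the target is zero.

It remains to compute the class of $\ell\in U$. Put $\sigma=\langle v,u\rangle/|u|^2$, so that $D_0\sigma=1$. The smooth section $Q=\sigma\ell-\frac12\sigma^2D_0\ell$ of $S^2U\otimes\oc(-1)$ satisfies $D_0Q=\ell$. The class of $\ell$ is therefore represented by
$$\opa Q=(\ell-\sigma D_0\ell)\,\opa\sigma .$$
On the orbit of $\eta$, the point of $\Sigma$ is $\eta-\sigma(\eta)D_0\eta$. So $\theta=-\sigma(\eta)$ in \eqref{taut}, and $\opa Q=-\alpha_0\,\ell(\zeta_0)$.
\end{proof}

On forms with values in $V\otimes L$, consider the operator
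$$d''_0=\opa_b-\alpha_0\wedge D_0 .$$
It has square zero, and $d''_0\zeta_0=0$ by \eqref{taut}. For $B\in\End V$, the form $\alpha_0B\zeta_0$ is $d''_0$-closed, because $\opa_b\alpha_0=0$, $\opa_b\zeta_0=\alpha_0D_0\zeta_0$ and $\alpha_0\wedge\alpha_0=0$.

\begin{lem}\label{twisted}
There are operators $A$, $A'$, bounded from $\fs^s$ to $\fs^{s+1}$ for $s\geq1$, and a bounded linear map $C$ from $L^2$ to $\End V$, such that
\begin{equation}\label{hom2}
f=d''_0Af-\alpha_0\,(Cf)\,\zeta_0+A'd''_0f
\end{equation}
for all $V\otimes L$-valued $(0,1)$-forms $f$ of class $\fs^s$, $s\geq2$.
\end{lem}

\begin{proof}
We first check that the forms $\alpha_0B\zeta_0$ span the cohomology of $d''_0$ in degree $1$. For $f=(f_u,f_v,f_w)$ we have
$$d''_0f=(\opa_bf_u,\ \opa_bf_v-\alpha_0\wedge f_u,\ \opa_bf_w).$$
Suppose that $d''_0f=0$. By Lemma \ref{cohom}, $f_u=\opa_bh+\alpha_0B_1\zeta_0$ with $B_1:V\to\cb^{q+1}$ linear. After subtracting $d''_0(h,0,0)+\alpha_0(B_1\zeta_0,0,0)$, we may assume that $f_u=0$. Then $f_v$ and $f_w$ are $\opa_b$-closed. Lemma \ref{cohom} applies to them, and $d''_0=\opa_b$ on sections whose $u$-component is zero. This proves the claim.

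Now apply \eqref{hom} to $d''_0$. Write each element of a basis of the harmonic space as $d''_0h-\alpha_0B\zeta_0$ with $h$ smooth. This defines $C$, together with a smoothing operator of finite rank which we add to $A$.
\end{proof}

\subsection{Reduction to a system with an unknown matrix}

Fix $s\geq2$ with $\fs^{s+1}\subset\cc^3$, and then $s'\geq s$ with $\fs^{s'+1}\subset\cc^s$. From now on $\Phi$ is small in $\cc^{s'+2}$.

We identify the $(0,j)$-forms of $M_\Phi$ with those of $M_0$ through $\ol Z\mapsto\ol Z-\Phi(\ol Z)$. By Cartan's formula, the tangential Cauchy--Riemann operator of $M_\Phi$ becomes
$$\opa_\Phi=\opa_b+R_\Phi .$$
Here $R_\Phi$ has order one and contains only horizontal derivatives. Its coefficients are polynomials in $\Phi$ and its first derivatives, without constant term. For $k\leq s'$ it is thus bounded from $\fs^{k+1}$ to $\fs^k$, depends continuously on $\Phi$, and tends to $0$ with $\Phi$.

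Fix a connection on $L$ which induces its CR structure over $M_0$. Restricting it to the perturbed structure extends $\opa_\Phi$ to $L$-valued forms, with $R_\Phi$ of the same kind. On these forms $\opa_\Phi^2=\Theta_\Phi\wedge\cdot$, where the $(0,2)$-form $\Theta_\Phi$ is the restriction of the curvature. We have $\opa_\Phi\Theta_\Phi=0$ and $\Theta_0=0$.

\begin{lem}\label{forms}
For small $\Phi$ there are $(0,1)$-forms $\alpha,\beta$ of class $\cc^s$, depending continuously on $\Phi$ and equal to $\alpha_0$ and $0$ when $\Phi=0$, such that $\opa_\Phi\alpha=0$ and $\opa_\Phi\beta=-\Theta_\Phi$.
\end{lem}

\begin{proof}
We use \eqref{hom} for scalar $(0,2)$-forms, where $\Pi=0$ by Lemma \ref{cohom}. Let $f\in\fs^{s'}$ be a $(0,2)$-form with $\opa_\Phi f=0$. The equation $\gamma=A(f-R_\Phi\gamma)$ has a unique solution $\gamma\in\fs^{s'+1}$, given by a Neumann series. Put $e=f-\opa_\Phi\gamma$, so that $f-R_\Phi\gamma=e+\opa_b\gamma$. Applying \eqref{hom} to this form and using $\opa_\Phi e=0$, we find
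$$e=A'\opa_be=-A'R_\Phi e .$$
The operator $A'R_\Phi$ has norm less than $1$ on $\fs^{s'}$, so $e=0$ and $\opa_\Phi\gamma=f$.

Let $\gamma_1$ and $\gamma_2$ be the solutions for $f=\opa_\Phi\alpha_0=R_\Phi\alpha_0$ and for $f=\Theta_\Phi$. We take $\alpha=\alpha_0-\gamma_1$ and $\beta=-\gamma_2$.
\end{proof}

For $B\in\End V$, define on $V\otimes L$-valued forms
$$d''_{\Phi,B}=\opa_\Phi+\beta\wedge\cdot-\alpha\wedge(D_0+B).$$
By Lemma \ref{forms}, $(d''_{\Phi,B})^2=0$ for every $B$. We look for a small section $\xi$ and a small matrix $B$ such that
\begin{equation}\label{system}
d''_{\Phi,B}(\zeta_0+\xi)=0 .
\end{equation}

\subsection{The fixed point argument}

Let $\kappa$ be the sum of $\|\alpha-\alpha_0\|_{\cc^s}$, $\|\beta\|_{\cc^s}$ and $\|\Phi\|_{\cc^{s+1}}$. It tends to $0$ with $\Phi$. The left-hand side of \eqref{system} is
\begin{equation}\label{error}
e=d''_0\xi-\alpha_0B\zeta_0-\Gamma(\xi,B),
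\end{equation}
where
$$\Gamma(\xi,B)=\alpha_0B\xi-\big(R_\Phi+\beta-(\alpha-\alpha_0)(D_0+B)\big)(\zeta_0+\xi).$$
The map $\Gamma$ sends $\fs^{s+1}\times\End V$ to $\fs^s$, and $\Gamma(0,0)=O(\kappa)$. On the ball of radius $t\leq1$ its Lipschitz constant is $O(\kappa+t)$. Fix $t$ small. For $\kappa$ small enough,
$$(\xi,B)\longmapsto\big(A\,\Gamma(\xi,B),\ C\,\Gamma(\xi,B)\big)$$
is a contraction of this ball, where $A$ and $C$ are given by Lemma \ref{twisted}. Its fixed point $(\xi,B)$ has size $O(\kappa)$ and depends continuously on $\Phi$.

Let us show that it solves \eqref{system}. By \eqref{hom2} and \eqref{error}, we have $e=-A'd''_0\Gamma(\xi,B)$. The first two terms on the right of \eqref{error} are $d''_0$-closed, so $d''_0e=-d''_0\Gamma(\xi,B)$. On the other hand $d''_{\Phi,B}e=0$, since $d''_{\Phi,B}$ has square zero. Therefore
$$e=A'd''_0e=A'\big(d''_0-d''_{\Phi,B}\big)e .$$
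The operator $d''_0-d''_{\Phi,B}$ has norm $O(\kappa+|B|)=O(\kappa)$ from $\fs^s$ to $\fs^{s-1}$, and $A'$ maps $\fs^{s-1}$ back to $\fs^s$. Thus $\|e\|_{\fs^s}\leq\frac12\|e\|_{\fs^s}$ for small $\Phi$, and $e=0$.

\subsection{Solution of the embedding problem}

\begin{proof}[Proof of Proposition \ref{embed}]
Put $D=D(\Phi)=D_0+B$ and $\zeta=\zeta_0+\xi$. The section $\zeta$ is $\cc^3$-close to $\zeta_0$. It defines a map $[\zeta]:M\to\Omega_D$, and
$$F=\pi_D\circ[\zeta]:M\to X_D$$
is $\cc^3$-close to the inclusion. In a local frame of $L$, equation \eqref{system} reads
$$\opa_\Phi\zeta=\alpha\,D\zeta+\beta'\zeta$$
for some scalar form $\beta'$. A holomorphic coordinate $y_j$ of $X_D$ is a local holomorphic function on $V$ annihilated by $D$ and by the Euler field. The chain rule gives $\opa_\Phi(y_j(\zeta))=0$. So $F$ is a CR map on $M_\Phi$, and it is smooth by condition $Y(0)$.

For small $\Phi$, the map $F$ is an embedding onto a graph $\{\tau=1+g\}$ with $\|g\|_{\cc^2}<\varepsilon$. Both $M_\Phi$ and $M_{D,g}$ have CR dimension $p+q$, so $F$ is a CR diffeomorphism between them.
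\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Assertions (i) and (ii) follow from Propositions \ref{embed} and \ref{functions}. By Lemma \ref{linear}, the set in (iii) is the complement of $\bigcup_kD^{-1}(Z_k)$. It is a $G_\delta$ because $D$ is continuous.

To see that it is dense, let $\Phi\in\nc$ and identify $M_\Phi$ with $M_{D,g}$. Choose $D_\nu\to D$ with eigenvalues independent over $\qb$. The manifolds $M_{D_\nu,g}$ have the same underlying smooth manifold as $M_{D,g}$, and their CR structures converge to that of $M_{D,g}$ in $\cc^\infty$. By Gray's theorem they are isomorphic to $M_{\Phi_\nu}$ with $\Phi_\nu\to\Phi$. By Proposition \ref{functions} and Lemma \ref{linear}, all their CR meromorphic functions are constant.
\end{proof}

\section{The case of strongly pseudoconcave manifolds}\label{s4}

We prove Theorem \ref{concave} by removing a large Stein domain from a complex torus which has an indefinite line bundle.

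Let $J$ be the $d\times d$ matrix with all entries equal to $1$, and let $H=(2d-1)I-2J$. This integral symmetric matrix has signature $(d-1,1)$ and is positive definite on every coordinate hyperplane. Choose a real symmetric matrix $S$ whose entries $s_{jk}$, $j\leq k$, together with $1$, are linearly independent over $\qb$. Put
$$A=H^{-1}S,\qquad \Lambda=\{a+i(Aa+b)~|~a,b\in\zb^d\},\qquad T=\cb^d/\Lambda .$$

\begin{lem}\label{torus}
The torus $T$ has a Hermitian line bundle with local weight $\pi\,{}^tzH\ol z$. Every meromorphic function on $T$ is constant.
\end{lem}

\begin{proof}
Consider a Hermitian form ${}^tz(R+iK)\ol{z'}$, with $R$ real symmetric and $K$ real antisymmetric. Its imaginary part is integral on $\Lambda$ if and only if the matrices
$$K,\qquad R+KA,\qquad {}^tAR-RA+{}^tAKA$$
are integral. This holds for $(R,K)=(H,0)$, and the Appell--Humbert theorem \cite{Mu} gives the line bundle.

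Conversely, assume that these three matrices are integral. The antisymmetric part of the second shows that $KH^{-1}S+SH^{-1}K$ is integral. Its entries are rational linear forms in the $s_{jk}$, so it vanishes for every symmetric matrix $S$. Taking $S=H$ gives $K=0$. Then $R$ is integral, and in the same way $SH^{-1}R=RH^{-1}S$ for every symmetric $S$. Taking $S=I$ first, we see that $H^{-1}R$ commutes with all symmetric matrices. Thus $R$ is a multiple of $H$.

The Hermitian form of a nonzero effective divisor on a torus is nonzero and positive semidefinite \cite{Mu}. As $H$ is indefinite, $T$ has no such divisor, and hence no nonconstant meromorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
The functions $x_j=\operatorname{Re}z_j$ are defined on $T$ modulo $\zb$. Let $E_j$ be the orthogonal projection onto the $j$-th axis. Since $H$ is positive on $\ker E_j$, there are $c,\epsilon>0$ such that $\pi H+cE_j\geq2\epsilon I$ for all $j$. Choose $\delta>0$ and a smooth $1$-periodic function $\chi$ such that $\chi''\geq-4\epsilon$ everywhere and $\chi''\geq4c$ on $[-\delta,\delta]$. This is possible for small $\delta$, since the only constraint on $\chi''$ is to have mean zero.

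Add $\sum_j\chi(x_j)$ to the weight of Lemma \ref{torus}. The curvature becomes
$$\pi H+\tfrac14\sum_j\chi''(x_j)E_j .$$
It is at least $\epsilon I$ at every point where some $x_j$ is within $\delta$ of an integer.

The open set $T'$ where no $x_j$ is an integer equals $(0,1)^d+i(\rb^d/\zb^d)$. It is Stein, with strictly plurisubharmonic exhaustion
$$\psi=-\sum_j\log\big(x_j(1-x_j)\big).$$
For large $a$, the domain $\Omega=\{\psi<a\}$ is smoothly bounded and strongly pseudoconvex, and it contains all points with $x\in[\delta,1-\delta]^d$. So $\ol Y=T\setminus\Omega$ is connected, has strongly pseudoconcave boundary, and carries a positive line bundle.

The set $T'\setminus\ol\Omega$ is connected, because $\ol\Omega$ is defined by a compact convex subset of $(0,1)^d$ and $d\geq2$. By the Hartogs--Levi theorem, a meromorphic function on the connected complement of a compact set in a Stein manifold of dimension at least $2$ extends to the whole manifold (see \cite{MP}). Every meromorphic function on $T\setminus\ol\Omega$ therefore extends to $T$, and it is constant by Lemma \ref{torus}.
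\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Andreotti and Y.-T. Siu, \emph{Projective embedding of pseudoconcave spaces}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970), 231--278.

\bibitem{Ba}
W.~Barth, \emph{Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen}, Invent. Math. \textbf{5} (1968), 42--62.

\bibitem{Bo}
A.~Boggess, \emph{CR manifolds and the tangential Cauchy--Riemann complex}, CRC Press, 1991.

\bibitem{BdM}
L.~Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'eminaire Goulaouic--Lions--Schwartz 1974--1975, Exp.~9.

\bibitem{FLP}
M.~Falla Luza, F.~Loray and J.~V. Pereira, \emph{Submanifolds with ample normal bundle}, arXiv:2303.12553.

\bibitem{FS}
G.~B. Folland and E.~M. Stein, \emph{Estimates for the $\opa_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. \textbf{27} (1974), 429--522.

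\bibitem{Gr}
J.~Gray, \emph{Some global properties of contact structures}, Ann. of Math. \textbf{69} (1959), 421--450.

\bibitem{HiMa}
H.~Hironaka and H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem{Hs1}
C.-Y. Hsiao, \emph{Existence of CR sections for high power of semi-positive generalized Sasakian CR line bundles over generalized Sasakian CR manifolds}, arXiv:1204.4810.

\bibitem{Hs2}
C.-Y. Hsiao, \emph{Szeg\H{o} kernel asymptotics for high power of CR line bundles and Kodaira embedding theorems on CR manifolds}, Mem. Amer. Math. Soc. \textbf{254} (2018); arXiv:1401.6647.

\bibitem{HLM}
C.-Y. Hsiao, X.~Li and G.~Marinescu, \emph{Equivariant Kodaira embedding for CR manifolds with circle action}, Michigan Math. J. \textbf{70} (2021), 55--113.

\bibitem{HM}
C.-Y. Hsiao and G.~Marinescu, \emph{Szeg\H{o} kernel asymptotics and Morse inequalities on CR manifolds}, Math. Z. \textbf{271} (2012), 509--553.

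\bibitem{HY}
C.-Y. Hsiao and C.~J. Yang, \emph{Semi-classical Szeg\H{o} kernel asymptotics on CR manifolds of high codimension}, arXiv:2610.25255.

\bibitem{LT}
C.~Laurent-Thi\'ebaut, \emph{Stability of the embeddability under perturbations of the CR structure for compact CR manifolds}, arXiv preprint, 2011.

\bibitem{LV}
S.~L\'opez de Medrano and A.~Verjovsky, \emph{A new family of complex, compact, non-symplectic manifolds}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 253--269.

\bibitem{Ma1}
G.~Marinescu, \emph{Asymptotic Morse inequalities for pseudoconcave manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1996), 27--55.

\bibitem{Ma2}
G.~Marinescu, \emph{Existence of holomorphic sections and perturbation of positive line bundles over $q$-concave manifolds}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{11} (2016), 579--602.

\bibitem{MP}
J.~Merker and E.~Porten, \emph{The Hartogs extension theorem on $(n-1)$-complete complex spaces}, J. Reine Angew. Math. \textbf{637} (2009), 23--39.

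\bibitem{Mu}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970, Chapter~I.

\bibitem{RS}
L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\bibitem{Si}
Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Marcel Dekker, 1974.

\end{thebibliography}

\end{document}
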